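\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\SK}{\mathcal{S}_K}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Realization Property and central surgery slopes]
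{Dehn filling and the knot group:\\ Realization Property and central surgery slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which finite sets of slopes occur as the set of Dehn fillings that kill one element of a knot group?
Ito, Motegi and Teragaito showed that, for a hyperbolic knot, a finite set occurs if its complement contains no Seifert surgery slope and at most one reducing surgery slope.
We give a necessary and sufficient condition, valid for every non-trivial knot, for a finite set to be realized in the commutator subgroup.
All obstructions come from \emph{central} slopes, for which a non-zero power of the dual knot is central in the fundamental group of the filled manifold.
In particular, a knot realizes every finite set if and only if it has no central slope.
This holds for the figure-eight knot and for all composite knots.
We also show that it fails for infinitely many hyperbolic knots without finite surgery.
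\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Dehn filling, which goes back to \cite{Dehn}, closes up the exterior $E(K)$ of a knot $K\subset S^3$ with a solid torus.
We assume throughout that $K$ is non-trivial.
Write $G=G(K)=\pi_1(E(K))$ and $G'=[G,G]$, and let $P(K)=\langle\mu,\lambda\rangle$ be the peripheral subgroup, with its preferred meridian and longitude.
For coprime $m,n$ we call $\mu^m\lambda^n$ a \emph{slope element} of slope $r=m/n$, and denote its normal closure by $\nc{r}$.
Filling along $r$ gives a closed manifold $K(r)$ and an epimorphism
\[
p_r\colon G\to \pi_1(K(r))=G/\nc{r}.
\]
A slope $r\in\Q$ is a \emph{cyclic}, \emph{finite}, \emph{Seifert} or \emph{reducing} surgery slope if $K(r)$ has cyclic fundamental group, has finite fundamental group, is Seifert fibered or is reducible, respectively.
The distance between slopes is $\Delta(m/n,m'/n')=|mn'-m'n|$.

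\begin{definition}[\cite{IMT}]
For $g\in G$ put $\SK(g)=\{r\in\Q\mid p_r(g)=1\}$.
We say that $g$ \emph{realizes} this set.
The knot has the \emph{Realization Property} if every finite subset of $\Q$ is realized by some element of $G$.
\end{definition}

For $K$ hyperbolic and $g\ne1$ the set $\SK(g)$ is finite \cite{GM,OsinFill}.
This finiteness holds precisely for the prime knots that are neither torus knots nor cable knots \cite{IMTperfect}.

\begin{question}\label{question}
Which finite subsets of $\Q$ are realized? Which knots have the Realization Property?
\end{question}

The best previous answer is due to Ito, Motegi and Teragaito.

\begin{theorem}[\cite{IMT}]\label{known}
Let $K$ be hyperbolic and $\cR\subset\Q$ finite.
If $\Q-\cR$ contains no Seifert surgery slope and at most one reducing surgery slope, then $\cR$ is realized by an element of $G'$.
\end{theorem}

Some hypothesis is needed: $\nc{18/5}\subset\nc{18}$ for the $(-2,3,7)$--pretzel knot, where $18$ is a finite surgery slope \cite{IMTMagnus}.
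In \cite[Section~5]{IMTsurvey} the same authors separate two disjoint finite sets of slopes for any non-torus knot, again assuming that the second set contains no Seifert surgery slope.
They pose there the problem of establishing the Realization Property for non-hyperbolic knots under a suitable condition.
Elements realizing the empty set are studied further in \cite{IMTII}.

\subsection{Results}

The group $p_s(P(K))$ is cyclic.
It is generated by the class $c_s$ of the dual knot, the core of the filling solid torus.

\begin{definition}
Let $d(s)\in\{1,2,\dots,\infty\}$ be the order of $c_s$ modulo the center of $\pi_1(K(s))$.
We call $s$ a \emph{central surgery slope} if $d(s)<\infty$.
\end{definition}

Finite surgery slopes are central.
For any other central slope, $K(s)$ is Seifert fibered over $S^2$ with exactly three exceptional fibers, and the dual knot is homotopic to a power of one of them (Lemma~\ref{structure}).

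For $\cR\subset\Q$ put $N_\cR=\bigcap_{r\in\cR}\nc{r}$, with $N_\emptyset=G$.
We say that $\cR$ \emph{forces} $s$ if $G'\cap N_\cR\subset\nc{s}$.

\begin{theorem}[Realization Theorem]\label{realization}
Let $K$ be any non-trivial knot and $\cR$ any finite subset of $\Q$.
\begin{enumerate}
\item $\cR$ is realized by an element of $G'$ if and only if $\cR$ forces no central surgery slope outside $\cR$.
\item Suppose that $K$ is neither a torus knot nor a cable of a torus knot.
Then $\cR$ is realized by an element of $G$ if and only if $N_\cR\not\subset\nc{s}$ for every central surgery slope $s\notin\cR$.
\end{enumerate}
\end{theorem}

Forcing can almost always be read off from distances.
Call $s$ \emph{octahedral} if $\pi_1(K(s))$ modulo its center is the symmetric group $\mathfrak S_4$.

\begin{theorem}[Separation Theorem]\label{separation}
Let $K$ be a non-trivial knot, $\cR\subset\Q$ a finite set, and $s\in\Q-\cR$.
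\begin{enumerate}
\item If $s$ is a cyclic surgery slope, or if $d(s)$ divides $\Delta(r,s)$ for some non-zero $r\in\cR$, then $\cR$ forces $s$.
\item Suppose that $s$ is not a cyclic surgery slope and that $d(s)$ divides $\Delta(r,s)$ for no $r\in\cR$. This is automatic if $s$ is not central.
Then $\cR$ does not force $s$, except possibly when $s$ is octahedral, $d(s)=4$, and at least three slopes $r\in\cR$ satisfy $\Delta(r,s)\equiv2\pmod 4$.
\end{enumerate}
\end{theorem}

For instance, suppose that $0\notin\cR$ and that $K$ has no octahedral slope with $d(s)=4$.
Then $\cR$ is realized in $G'$ exactly when it contains every cyclic surgery slope and every $s$ such that $d(s)$ divides $\Delta(r,s)$ for some $r\in\cR$.
The next corollary gives the optimal form of the hypothesis in Theorem~\ref{known}.
It also answers the second half of Question~\ref{question} and the problem from \cite{IMTsurvey}.

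\begin{corollary}\label{property}
Let $K$ be a non-trivial knot.
\begin{enumerate}
\item A finite set whose complement contains no central surgery slope is realized by an element of $G'$.
\item For each central surgery slope $s$ there are two slopes $r,r'\ne s$ with $\nc{r}\cap\nc{r'}\subset\nc{s}$.
\item $K$ has the Realization Property if and only if it has no central surgery slope.
\end{enumerate}
\end{corollary}

Thus reducing surgeries never obstruct realization.
All composite knots have the Realization Property, and so does the figure-eight knot, in spite of its six Seifert surgeries (Examples~\ref{composite} and \ref{eight}).
One might hope that finite surgeries are the only obstruction for hyperbolic knots. This is false.

\begin{theorem}\label{nofinite}
There are infinitely many hyperbolic knots which have no finite surgery and do not have the Realization Property.
\end{theorem}

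The exception in Theorem~\ref{separation}(2) also really occurs.

\begin{theorem}\label{triple}
There are a hyperbolic knot, an octahedral slope $s$, and three slopes at distance $2$ from $s$ which together force $s$, although no two of them do.
\end{theorem}

We have no numerical test for forcing in the two borderline cases left by Theorem~\ref{separation}.
These are the octahedral exception, and the case in which $0$ is the only $r\in\cR$ with $d(s)\mid\Delta(r,s)$.
Theorem~\ref{realization} and Corollary~\ref{property} hold in these cases too.
We do not treat the infinite sets $\SK(g)$ that occur for torus, cable and composite knots.

\subsection{Organization of the paper}

Section~\ref{prelim} collects the facts we quote, and Section~\ref{central} describes central surgery slopes.
As in \cite{IMT}, the proof of the Realization Theorem has a separation step and a shrinking step.
The use of iterated commutators in the first, and of products $x^mh$ in the second, comes from \cite{IMTMagnus,IMT}.

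Section~\ref{sec:separation} proves Theorem~\ref{separation}.
Section~\ref{sec:shrinking} proves a Shrinking Lemma which allows torsion.
In Section~\ref{sec:realization} we verify its hypotheses and deduce Theorem~\ref{realization}.
In place of the stable commutator length estimates of \cite{IMT} we use actions on trees and the inclusion
\begin{equation}\label{trick}
\SK(x^mh)\subset\SK([x,h])\qquad(m\in\Z),
\end{equation}
which holds because $p_s(x^mh)=1$ makes $p_s(h)$ a power of $p_s(x)$.
Theorems~\ref{nofinite} and \ref{triple} are proved in Sections~\ref{sec:nofinite} and \ref{sec:triple}.

\section{Elementary properties of Dehn fillings and normal subgroups}\label{prelim}

Since $\mu$ normally generates $G$, the element $c_s$ normally generates $\pi_1(K(s))$.
A slope element $\gamma$ of slope $r\in\Q\cup\{\infty\}$ satisfies
\begin{equation}\label{power}
p_s(\gamma)=c_s^{\pm\Delta(r,s)}.
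\end{equation}
We use geometrization freely (see \cite{AFW}), together with the following facts.

\begin{itemize}
\item[(S1)] $K(0)$ is aspherical \cite{Gabai}, and $K$ has only finitely many reducing surgery slopes \cite{GL}.
If $\pi_1(K(s))$ is infinite, then it is torsion free when $K(s)$ is irreducible and a non-trivial free product otherwise.
In both cases it has no non-trivial finite normal subgroup.
\item[(S2)] A hyperbolic knot has at most two finite surgery slopes, unless it is the $(-2,3,7)$--pretzel knot or its mirror image \cite{NZ}.
These have three, one of which yields the group $\Z_{19}$.
A satellite knot with a finite surgery is a cable of a torus knot \cite{BH}.
\item[(S3)] Let $K$ be the $(p,q)$--cable of a non-trivial knot $J$, where $q\ge2$, and write $E(K)=E(J)\cup X$.
The group $H_1(X)$ has basis $\mu,\lambda_J$, with $\mu_J=q\mu$ and $\lambda=q\lambda_J$.
If $\Delta(s,pq)\ge2$, the filled cable space $X(s)$ is Seifert fibered over the disk with exceptional fibers of indices $q$ and $\Delta(s,pq)$.
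If $\Delta(s,pq)=1$, then $X(s)$ is a solid torus and $K(s)=J(s/q^2)$.
The slope $pq$ is reducing. See \cite{Gordon}.
\end{itemize}

The next statement is part of the Dehn filling theorem for relatively hyperbolic groups.

\begin{theorem}[{\cite[Theorem~1.1]{OsinFill}}]\label{osin}
Let $\Gamma$ be hyperbolic relative to a family of subgroups containing $H$, and let $1\ne y\in\Gamma$.
There is a finite set $F\subset H-\{1\}$ such that $y\notin\nc{L}$ for every normal subgroup $L$ of $H$ disjoint from $F$.
\end{theorem}

A group which is hyperbolic relative to proper subgroups and is not virtually cyclic is acylindrically hyperbolic \cite{OsinAH}.
We need one standard property of such groups.

\begin{lemma}\label{centralizer}
Let $\Gamma$ be acylindrically hyperbolic with no non-trivial finite normal subgroup.
If $A$ is a non-trivial normal subgroup and $1\ne y\in\Gamma$, then the centralizer of $y$ in $A$ has infinite index in $A$.
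\end{lemma}

\begin{proof}
The elements of $\Gamma$ centralizing some finite index subgroup of $A$ form a normal subgroup $B$.
Fix a non-elementary acylindrical action of $\Gamma$ on a hyperbolic space.
Since $A$ is infinite and normal, it contains independent loxodromic elements $a_1,a_2$ \cite[Lemma~7.1]{OsinAH}.
Each element of $B$ commutes with non-zero powers of both.
Hence $B$ lies in the maximal virtually cyclic subgroups containing $a_1$ and $a_2$ \cite[Lemma~6.5]{DGO}.
Their intersection is finite, so $B=\{1\}$.
\end{proof}

\section{Central surgery slopes}\label{central}

Fix a slope $s$ which is not a cyclic surgery slope, and write $\pi=\pi_1(K(s))$ and $c=c_s$.
If $K(s)$ is Seifert fibered, choose a fibration and let $\bar\pi$ be the orbifold group of its base.
When $\pi$ is finite we choose the fibration over $S^2$ with three exceptional fibers.
If $K(s)$ is not Seifert fibered, put $\bar\pi=\pi$.
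A bar denotes the image in $\bar\pi$.
Note that $\bar\pi\ne\{1\}$, so $\bar c\ne1$.

\begin{lemma}\label{structure}
\begin{enumerate}
\item If $\bar c^{\,j}\ne1$ centralizes a non-trivial normal subgroup of $\bar\pi$, then $\bar\pi\cong\mathfrak S_4$, the element $\bar c$ has order $4$, and $j\equiv2\pmod4$.
\item The center of $\bar\pi$ is trivial, and $d(s)$ is the order of $\bar c$.
\item If $s$ is central and $\pi$ is infinite, then $K(s)$ is Seifert fibered over $S^2(a,b,d(s))$ with $a,b$ coprime, and $c$ is conjugate to a power of the third exceptional fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
The abelianization of $\pi$ is cyclic, so $\pi$ does not map onto $\Z_2*\Z_2$.
Also $K(s)\ne S^2\times S^1$ by (S1).

(1) There are four cases.

\smallskip\noindent
\textbf{Case 1.} $K(s)$ is reducible, or is Seifert fibered with hyperbolic base, or is irreducible and neither Seifert fibered nor a Sol manifold.
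Then $\bar\pi$ is acylindrically hyperbolic; for the last alternative see \cite[Corollary~2.9]{MO}.
It has no non-trivial finite normal subgroup, so Lemma~\ref{centralizer} applies.

\smallskip\noindent
\textbf{Case 2.} $K(s)$ is a Sol manifold.
As $\pi$ does not map onto $\Z_2*\Z_2$, we have $\pi=\Z^2\rtimes\Z$ with Anosov monodromy, and $c$ maps to a generator of $\Z$.
Every non-trivial normal subgroup contains a non-zero vector of $\Z^2$, and no such vector commutes with $c^j$ for $j\ne0$.

\smallskip\noindent
\textbf{Case 3.} $K(s)$ is Seifert fibered with Euclidean base.
Among the closed Euclidean $2$--orbifolds with only cone singularities, only $S^2(2,3,6)$ has a group with cyclic abelianization.
The normal generator $\bar c$ is then a rotation of order $6$.
Every non-trivial normal subgroup contains a non-trivial translation, and this commutes with no non-trivial rotation.

\smallskip\noindent
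\textbf{Case 4.} $\pi$ is finite.
Then $\bar\pi$ is dihedral of order $2n$ with $n\ge3$ odd, or is $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$.
Accordingly $\bar c$ is a reflection, a $3$--cycle, an odd permutation, or some non-trivial element.
Every non-trivial power of $\bar c$ normally generates $\bar\pi$, except for the square of a $4$--cycle in $\mathfrak S_4$.
A normal subgroup centralized by a normal generator is central, and these groups have trivial center.
This proves (1).

\smallskip
(2), (3) Applying (1) with $j=1$ shows that $\bar\pi$ has trivial center.
So if $c^j$ is central, then $\bar c^{\,j}=1$.

Conversely, suppose that $\bar c^{\,j}=1$ with $j>0$.
An element of finite order in a non-trivial free product is conjugate into a factor, so it is not a normal generator.
By (S1), $K(s)$ is therefore Seifert fibered.
For homological reasons its base surface is $S^2$ or $\mathbb RP^2$.
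In the second case the base orbifold is hyperbolic and the normal generator $\bar c$ reverses orientation.
There are no reflections in $\bar\pi$, so $\bar c$ would have infinite order.
Hence the base surface is $S^2$, the regular fiber is central, and $c^j$ is central. This proves (2).

If moreover $\pi$ is infinite, there are at least three cone points, and $\bar c$ is conjugate into the group of one of them.
Killing $\bar c$ kills $\bar\pi$.
So there are exactly two other cone points, their orders are coprime, and $\bar c$ generates a conjugate of the third cone group.
The preimage of that group in $\pi$ is generated by the exceptional fiber, which gives (3).
\end{proof}

\section{Separation Theorem}\label{sec:separation}

\begin{proof}[Proof of Theorem~\ref{separation}]
(1) If $s$ is a cyclic surgery slope, then $G'\subset\nc{s}$.
Now let $\gamma$ be a slope element of slope $r\ne0$ with $d(s)\mid\Delta(r,s)$.
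By \eqref{power}, $p_s(\gamma)$ is central.
Write $g\in\nc{r}$ as a product of conjugates of $\gamma^{\pm1}$ with exponent sum $e$.
Then $p_s(g)=p_s(\gamma)^e$.
Since $\gamma$ has infinite order in $H_1(E(K))$, we have $e=0$ when $g\in G'$.
Thus $G'\cap\nc{r}\subset\nc{s}$.

(2) Write $\cR=\{r_1,\dots,r_n\}$ and define normal subgroups
\[
A_0=G',\qquad A_k=[A_{k-1},\nc{r_k}]\quad(1\le k\le n).
\]
Then $A_n\subset G'\cap N_\cR$, so it suffices to show $p_s(A_n)\ne\{1\}$.
By Lemma~\ref{structure}(2), $\bar A_0\ne\{1\}$, and the image of $\nc{r_k}$ in $\bar\pi$ is the normal closure of $\bar c^{\,\Delta(r_k,s)}\ne1$.
By Lemma~\ref{structure}(1) and induction, $\bar A_n\ne\{1\}$ unless $\bar\pi\cong\mathfrak S_4$ and $d(s)=4$.

In that remaining case $s$ is octahedral.
By assumption at most two of the distances $\Delta(r_k,s)$ are congruent to $2$ modulo $4$, and the others are odd.
List the slopes at odd distance first.
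For these, $\nc{r_k}$ maps onto $\mathfrak S_4$, so $\bar A_k$ stays equal to $\mathfrak A_4$.
For the others, $\nc{r_k}$ maps onto the Klein four-group $V$.
The first of them gives $\bar A_k=[\mathfrak A_4,V]=V$.

If there is a second, then both $p_s(A_{n-1})$ and $p_s(\nc{r_n})$ map onto $V$.
Choose an element from each so that their images generate $V$.
The two elements do not commute, because an abelian group acting freely on $S^3$ is cyclic.
Hence $p_s(A_n)\ne\{1\}$.
\end{proof}

The next proposition is Corollary~\ref{property}(2).

\begin{proposition}\label{two}
If $s$ is a central surgery slope, there are $r,r'\ne s$ in $\Q$ with $\nc{r}\cap\nc{r'}\subset\nc{s}$.
\end{proposition}

\begin{proof}
Put $d=d(s)$.
If $s\ne0$, take $r=s\pm d$ with the sign chosen so that $r\ne0$.
Then $d\mid\Delta(r,s)$.
Since $\nc{0}\subset G'$, Theorem~\ref{separation}(1) gives $\nc{0}\cap\nc{r}\subset\nc{s}$.

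If $s=0$, put $M=\nc{0}$ and $\tilde\pi=G/[G,M]$.
The central subgroup $M/[G,M]$ is generated by $\lambda$.
Since $H_2(G)=0$ and $K(0)$ is aspherical, the five-term exact sequence identifies it with $H_2(K(0))\cong\Z$.
So $P(K)$ injects into $\tilde\pi$.
As $\mu^d$ is central modulo $M$, the map $g\mapsto[\mu^d,g]$ is a homomorphism $\tilde\pi\to\langle\lambda\rangle$.
It kills $\mu$, so it is trivial.
Therefore $\mu^d\lambda$ and $\mu^d\lambda^{-1}$ are central in $\tilde\pi$, and they generate subgroups with trivial intersection.
It follows that $\nc{d}\cap\nc{-d}\subset[G,M]\subset\nc{0}$.
\end{proof}

Cables of torus knots have infinitely many central slopes, and we record how these behave.

\begin{lemma}\label{cable}
Let $K$ be the $(p,q)$--cable of a non-trivial torus knot $T_{a,b}$.
Put $\phi=q^2ab$, $\cD=\{s\in\Q\mid\Delta(s,pq)=1\}$, and $e_s=\Delta(s,\phi)$ for $s\in\cD$.
\begin{enumerate}
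\item $e_s\equiv\pm1\pmod q$, and each value of $e_s$ is taken only finitely often.
Every finite surgery slope lies in $\cD$ and has $e_s\le5$. If $e_s=1$, then $s$ is a cyclic surgery slope.
\item Each $s\in\cD$ is central and is forced by $\{\phi\}$.
\item If $s,s'\in\cD$ and $e_s\mid e_{s'}$, then $\{s'\}$ forces $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s=(npq\pm1)/n$ we have $e_s=|nq(p-qab)\pm1|$, and $p\ne qab$.
The manifold $K(s)=T_{a,b}(s/q^2)$ is Seifert fibered over $S^2(|a|,|b|,e_s)$.
Together with (S3) this gives (1).

For $s\in\cD$ the restriction of $p_s$ to $\pi_1(X)$ factors through $H_1(X)$.
There $\mu^{\phi}\lambda$ equals the $q$th power of the regular fiber $\mu_J^{ab}\lambda_J$ of the companion $J=T_{a,b}$.
So $p_s(\mu^\phi\lambda)$ is central, and $d(s)\mid e_s$ by \eqref{power}.
If $e_s\mid e_{s'}$, writing both slopes in the basis $\mu^\phi\lambda,\mu$ shows that $e_s\mid\Delta(s,s')$.
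Since $\phi\ne0$ and $0\notin\cD$, Theorem~\ref{separation}(1) gives (2) and (3).
\end{proof}

\section{Shrinking Lemma}\label{sec:shrinking}

In this section $K$ is not a torus knot and $N$ is a normal subgroup of $G$.
If $K$ is a cable of a torus knot, we assume in addition that $N\subset G'$.
Put
\[
\SK(N)=\{s\in\Q\mid N\subset\nc{s}\}.
\]

\begin{lemma}\label{avoid}
Let $\cF\subset\Q-\SK(N)$ be finite, and let $C$ be a subgroup of infinite index in $N$.
Then some $h\in N-C$ satisfies $p_s(h)\ne1$ for all $s\in\cF$.
\end{lemma}

\begin{proof}
Otherwise $N$ is the union of $C$ and the proper subgroups $N\cap\nc{s}$, $s\in\cF$.
By Neumann's lemma \cite{Neumann}, subgroups of infinite index may be omitted from a finite covering of a group.
If $N\cap\nc{s}$ has finite index in $N$, then $p_s(N)$ is a non-trivial finite normal subgroup, so $s$ is a finite surgery slope by (S1).
Thus $N$ is covered by the subgroups $N\cap\nc{s}$ for the finite surgery slopes $s\in\cF$.

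A group is not the union of two proper subgroups.
If it is the union of three, each of them has index $2$, by Scorza's theorem \cite{HR}.
Since $\Z_{19}$ has no subgroup of order $2$, (S2) gives a contradiction unless $K$ is a cable of a torus knot.

In that case $N\subset G'$, so the slopes in question are not cyclic surgery slopes.
By Lemma~\ref{cable}(1) they have $2\le e_s\le5$.
If some $e_s$ equals $3$, then $q$ is even and every $e_s$ is odd.
So the values of $e_s$ lie in $\{3,5\}$ or in $\{2,4,5\}$.
By Lemma~\ref{cable}(3), at most two of the subgroups $N\cap\nc{s}$ already cover $N$. This is again a contradiction.
\end{proof}

\begin{lemma}[Shrinking Lemma]\label{shrinking}
Suppose that an element $x\in N$ and a subgroup $C$ of infinite index in $N$ satisfy the following.
\begin{itemize}
\item[(i)] $\SK(x)$ is finite.
\item[(ii)] For each $h\in N-C$ there is $m_0$ such that $\bigcup_{m\ge m_0}\SK(x^mh)$ is finite.
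\end{itemize}
Then $\SK(g)=\SK(N)$ for some $g\in N$.
\end{lemma}

\begin{proof}
Let $\cF$ be the set of slopes $s\notin\SK(N)$ for which $p_s(x)$ has finite order.
By (S1), (S2) and Lemma~\ref{cable}(1), only finitely many groups $\pi_1(K(s))$ have torsion.
Hence $\cF$ is finite by (i).
Choose $h$ by Lemma~\ref{avoid}, and let $k>0$ be a common multiple of the orders of the $p_s(x)$, $s\in\cF$.

If $k\mid m$ and $s\in\cF$, then $p_s(x^mh)=p_s(h)\ne1$.
If $s\notin\SK(N)\cup\cF$, then $p_s(x)$ has infinite order, so $p_s(x^mh)=1$ for at most one $m$.
By (ii), only finitely many such slopes kill any $x^mh$ with $m\ge m_0$.
Thus $g=x^mh$ works for every sufficiently large multiple $m$ of $k$.
\end{proof}

\begin{remark}
If $K$ is hyperbolic and $N\ne\{1\}$, take any $1\ne x\in N$ and let $C$ be its centralizer in $N$.
The hypotheses hold by Theorem~\ref{osin}, Lemma~\ref{centralizer} and \eqref{trick}.
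Taking $N=\nc{g_1,g_2}$, we see that $\SK(g_1)\cap\SK(g_2)$ is realized for all $g_1,g_2\in G$.
The Shrinking Lemma of \cite{IMT} gives this under conditions on the elements and on the torsion slopes.
\end{remark}

\section{Realization Property}\label{sec:realization}

For cable and composite knots $\SK(x)$ can be infinite, so $x$ has to be chosen with care.
We control almost every slope either by a relatively hyperbolic quotient of $G$ or by an incompressible torus.
The \emph{outer piece} of a knot exterior is the JSJ piece containing its boundary.

\begin{proposition}\label{control}
Suppose that $K$ is not a torus knot.
There are sets $\cH,\cT\subset\Q$, with $\Q-(\cH\cup\cT)$ finite, having the following properties.
\begin{itemize}
\item[(H)] If $\cH\ne\emptyset$, there is an epimorphism $\psi\colon G\to\Gamma$ onto an acylindrically hyperbolic group with no non-trivial finite normal subgroup, such that $\SK(g)\cap\cH$ is finite whenever $\psi(g)\ne1$.
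The map $\psi$ kills no slope element, except those of slope $\phi$ when $K$ is as in Lemma~\ref{cable}.
\item[(T)] If $\cT\ne\emptyset$, there are a torus $\Sigma$, cutting $E(K)$ into a non-trivial knot exterior $E_1$ and a manifold $W\supset\partial E(K)$, and an element $w\in\pi_1(W)$, with the following property.
For each $s\in\cT$, the manifold $K(s)$ is irreducible, $\Sigma$ is one of its JSJ tori, and $p_s(w)\notin\pi_1(\Sigma)$.
\end{itemize}
\end{proposition}

\begin{proof}
An outer piece is hyperbolic, a torus knot exterior, a cable space or a composing space.
So the following four cases are exhaustive.

\smallskip\noindent
\textbf{Case 1.} $K$ is $J$ or a cable of $J$, where the outer piece of $E(J)$ is hyperbolic.
Write $E(K)=E(J)\cup X$, with $X$ a collar or a cable space.
Both $P(J)$ and $P(K)$ inject into $H_1(X)\cong\Z^2$.
Abelianizing $\pi_1(X)$ gives an epimorphism
\[
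\psi\colon G\to\Gamma=G(J)*_{P(J)}H_1(X).
\]
By the combination theorem \cite[Theorem~0.1]{Dahmani}, the torsion free group $\Gamma$ is hyperbolic relative to $H_1(X)$ and the groups of the components of the complement of the outer piece in $E(J)$.
Distinct slopes give cyclic subgroups of $H_1(X)$ with trivial intersection, so all but finitely many of them miss any given finite set of non-zero elements.
Theorem~\ref{osin} now gives (H) with $\cH=\Q$. Put $\cT=\emptyset$.

\smallskip\noindent
\textbf{Case 2.} $K=K_1\#K_2$ with $K_1$ prime and $K_2$ non-trivial.
Write $E(K)=E(K_1)\cup X\cup E(K_2)$, with $X$ a composing space, and let $\Sigma=\partial E(K_1)$.
For $s\in\Q$ the manifold $X(s)$ is Seifert fibered over the annulus with at most one exceptional fiber.
So $K(s)$ is irreducible and both tori stay incompressible.
By the normal form in amalgams, any $w\in G(K_2)-P(K_2)$ has $p_s(w)\notin\pi_1(\Sigma)$.

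The torus $\Sigma$ fails to be a JSJ torus only if Seifert fibers match across it.
The outer piece of $E(K_1)$ is hyperbolic or has a non-meridional fiber.
For $s\notin\Z$, the fiber on the other side of $\Sigma$ is the meridian.
For $s\in\Z$, the two knot exteriors are glued by $\mu_1=\mu_2$ and $\lambda_1\lambda_2\mu_1^s=1$, so fibers match for at most one $s$.
Let $\cT$ consist of all the other slopes, and put $\cH=\emptyset$.

\smallskip\noindent
\textbf{Case 3.} $K$ is the $(p,q)$--cable of $J$, where the outer piece $X'$ of $E(J)$ is a cable space or a composing space.
Let $\Sigma$ be a component of $\partial X'$ other than $\partial E(J)$.
Let $w$ be a curve on $\partial E(J)$ meeting the fiber of $X'$ once.

If $\Delta(s,pq)\ge2$, then $\partial E(J)$ stays incompressible in $K(s)$.
In the base orbifold group of $X'$, the element $w$ is not conjugate to a power of the boundary loop of $\Sigma$.

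If $s=(npq\pm1)/n$, then $X'$ is filled along $s/q^2$.
Its fiber slope on $\partial E(J)$ is $\infty$ or an integer $f$.
So the new fiber has index $|n|q^2$ or $|nq(p-fq)\pm1|$, which is at least $3$ for all but finitely many $n$.
For these $n$ the filled piece has incompressible boundary and a unique Seifert fibration.
In its base orbifold group $w$ has finite order greater than one, while the boundary loop of $\Sigma$ has infinite order.

In both situations $K(s)$ is irreducible, $p_s(w)\notin\pi_1(\Sigma)$, and the fiber slopes on the two sides of $\Sigma$ are the same as in $E(J)$.
So $\Sigma$ remains a JSJ torus.
Let $\cT$ consist of these slopes, and put $\cH=\emptyset$.

\smallskip\noindent
\textbf{Case 4.} $K$ is the $(p,q)$--cable of $J=T_{a,b}$.
Put $\cH=\cD$ and $\cT=\Q-(\cD\cup\{pq,\phi\})$.

For (H), kill the regular fiber of $E(J)$ in $G(J)*_{P(J)}H_1(X)$.
By (S3) this gives
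\[
\psi\colon G\to\Gamma=(\Z_{|a|}*\Z_{|b|})*_{z=t^q}\langle t\rangle,\qquad \psi(\mu^m\lambda^n)=t^{\,m-n\phi},
\]
where $z=\psi(\mu_J)$ generates the cusp group of the Fuchsian lattice $\Z_{|a|}*\Z_{|b|}$.
By \cite[Theorem~0.1]{Dahmani}, $\Gamma$ is hyperbolic relative to $\langle t\rangle$.
A finite normal subgroup of $\Gamma$ lies in the edge group $\langle z\rangle$, so it is trivial.
A slope element of slope $s\in\cD$ maps to $t^{\pm e_s}$, so Lemma~\ref{cable}(1) and Theorem~\ref{osin} give (H).

For (T), let $\Sigma=\partial E(J)$ and let $w$ be the exceptional fiber of $X$.
For $s\in\cT$, (S3) shows that $K(s)$ is irreducible.
Also $w$ is non-trivial torsion in the base orbifold group of $X(s)$, so $p_s(w)\notin\pi_1(\Sigma)$.
On $\Sigma$ the fiber of $X(s)$ has slope $p/q\ne ab$.
A second fibration exists only if $X(s)$ is the twisted $I$--bundle over the Klein bottle.
Its fiber is then rationally null-homologous in $X(s)$, and so has slope $s/q^2\ne ab$.
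Thus $\Sigma$ is a JSJ torus.
\end{proof}

\begin{proposition}\label{element}
Suppose that $K$ is not a torus knot.
Let $\cR\subset\Q$ be finite, with $\phi\notin\cR$ if $K$ is a cable of a torus knot.
Let $N$ be $N_\cR$ or $G'\cap N_\cR$.
Then there are $x$ and $C$ satisfying \textup{(i)} and \textup{(ii)} of Lemma~\ref{shrinking}.
\end{proposition}

\begin{proof}
We use Proposition~\ref{control}.
Statements about $\psi$ are to be ignored if $\cH=\emptyset$, and statements about trees if $\cT=\emptyset$.

For $s\in\cT$ let $\mathbb T_s$ be the Bass--Serre tree of
$\pi_1(K(s))=\pi_1(E_1)*_{\pi_1(\Sigma)}\pi_1(W(s))$.
The group $\pi_1(E_1)$ contains a non-abelian free group, so $K(s)$ is not covered by a torus bundle.
By \cite[Lemma~2.4]{WZ}, the fixed set of any non-trivial element in the JSJ tree of $K(s)$ has diameter at most $4$.
The same holds in $\mathbb T_s$, which is obtained from the JSJ tree by collapsing edges.

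\begin{claim}\label{tree}
If $y\in\pi_1(K(s))$ is hyperbolic on $\mathbb T_s$, if $\gamma\ne1$ is elliptic, and if $m\ge5$, then $[y^m,\gamma]$ is hyperbolic.
\end{claim}

\begin{proof}
The element $y^m$ moves every point by at least $5$.
So the elliptic elements $y^m\gamma y^{-m}$ and $\gamma^{-1}$ have disjoint fixed sets, and their product is hyperbolic.
\end{proof}

First choose $x_0\in G$ such that $\psi(x_0)\ne1$ and $p_s(x_0)$ is hyperbolic for every $s\in\cT$.
If $\cT=\emptyset$, take $x_0=\mu$.
Otherwise take $x_0=yw$ with $y\in\pi_1(E_1)-\pi_1(\Sigma)$.
In Case 4 we replace $y$ by $y\mu_J$, if necessary, to get $\psi(x_0)\ne1$.

Let $\gamma_0=\mu$, and let $\gamma_1,\dots,\gamma_n$ be slope elements for the slopes in $\cR$.
By (H), $\psi(\gamma_j)\ne1$ for all $j$.
Define
\[
x_{j+1}=[\,x_j^{m_j},\ v_j\gamma_jv_j^{-1}\,]\qquad(0\le j\le n).
\]
Here $m_j\in\{5,6\}$ is chosen so that $\psi(x_j^{m_j})\ne1$.
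Then $v_j\in G$ is chosen so that $\psi(x_{j+1})\ne1$, which is possible by Lemma~\ref{centralizer} applied to the normal closure of $\psi(\gamma_j)$.

Put $x=x_{n+1}$. Then $x\in G'\cap N_\cR$ and $\psi(x)\ne1$.
For $s\in\cT-\cR$ the group $\pi_1(K(s))$ is torsion free, so by \eqref{power} each $p_s(\gamma_j)$ is a non-trivial elliptic element.
By Claim~\ref{tree} and induction, $p_s(x)$ is hyperbolic.
Together with (H), this proves (i).

Let $C=\{h\in N\mid\psi([x,h])=1\}$, or $C=\{1\}$ if $\cH=\emptyset$.
This subgroup has infinite index in $N$, by Lemma~\ref{centralizer} in the first case and because $x$ has infinite order in the second.
Let $h\in N-C$.
By \eqref{trick} and (H), all the sets $\SK(x^mh)\cap\cH$ lie in the one finite set $\SK([x,h])\cap\cH$.

Write $h$ as a product of $k$ elements of $\pi_1(E_1)\cup\pi_1(W)$.
For every $s\in\cT-\cR$, the element $p_s(h)$ moves the midpoint of the base edge of $\mathbb T_s$ by at most $k$, whereas $p_s(x)^m$ moves it by at least $m$.
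So $p_s(x^mh)\ne1$ for $m>k$.
Since $\cR$ and $\Q-(\cH\cup\cT)$ are finite, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}]
Put $N=G'\cap N_\cR$ for (1) and $N=N_\cR$ for (2).
An element realizing $\cR$ in $G'$, respectively in $G$, lies in $N$ and survives every filling outside $\cR$.
So the conditions are necessary.

Conversely, suppose that $N\not\subset\nc{s}$ for all central $s\notin\cR$.
Theorem~\ref{separation}(2) gives the same for non-central $s\notin\cR$, so $\SK(N)=\cR$.
In (1), $K$ is not a torus knot, since a torus knot has infinitely many cyclic surgery slopes and all of them are forced.
Likewise, if $K$ is a cable of a torus knot, then $\phi\notin\cR$ by Lemma~\ref{cable}(2).
So in both (1) and (2), Proposition~\ref{element} and Lemma~\ref{shrinking} give $g\in N$ with $\SK(g)=\cR$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{property}]
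Part (1) follows from Theorem~\ref{realization}(1), and part (2) is Proposition~\ref{two}.
The set $\{r,r'\}$ in (2) is not realized, so (3) follows.
\end{proof}

\begin{example}\label{composite}
Every surgery on a composite knot contains a separating incompressible torus, by Case 2 of Proposition~\ref{control}.
A Seifert fiber space over $S^2$ with at most three exceptional fibers contains none.
So composite knots have no central surgery slope, and they have the Realization Property.
\end{example}

\begin{example}\label{eight}
The Seifert surgery slopes of the figure-eight knot are $\pm1,\pm2,\pm3$, and the base orbifolds are hyperbolic triangle orbifolds.
If one of these slopes were central, the two standard meridian generators would map to elliptic elements of $\mathrm{PSL}(2,\mathbb R)$ with distinct fixed points.
Lift the representation to $\mathrm{SL}(2,\mathbb R)$, and call the images $A,B$.
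Then $\tr[A,B]>2$.

On the other hand, $x=\tr A=\tr B$ and $z=\tr AB$ satisfy the equation of the non-abelian characters \cite{Riley},
\[
z^2-(1+x^2)z+2x^2-1=0 .
\]
This gives $\tr[A,B]=z-1$.
The discriminant is $(x^2-1)(x^2-5)$, so $x^2<4$ implies $x^2\le1$ and $z\le(2+\sqrt5)/2<3$, a contradiction.
Hence the figure-eight knot has the Realization Property.
\end{example}

\section{Central surgery slopes on knots without finite surgery}\label{sec:nofinite}

Let $T(p,q;r,n)$ denote the twisted torus knot obtained from $T_{p,q}$ by $n$ full twists on $r$ adjacent strands.
Suppose that $p>q>1$, $1<r\le p+q$, $r\ne p$, $q\nmid r$ and $|n|\ge2$.
Lee \cite{Lee} proved that this knot is then hyperbolic unless $(p,q,r,n)=(2k\pm1,k,k\pm1,-2)$ for some $k$.

For $\ell\ge3$ let $K_\ell=T(2\ell+1,\ell+1;\ell,2)$, which is therefore hyperbolic.
It is the closure of the $(\ell+1)$--braid
\[
(\sigma_1\cdots\sigma_{\ell-1})^{2\ell}\,(\sigma_1\cdots\sigma_\ell)^{2\ell+1}.
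\]
The Seifert surgery used below belongs to a known family \cite{Dean,DMM}.
What we need is the homotopy class of its dual knot.

\begin{lemma}\label{family}
Up to mirror image, $s=4\ell^2+3\ell+1$ is a central surgery slope of $K_\ell$ with $d(s)=\ell+1$.
\end{lemma}

\begin{proof}
In the free group on $x_1,\dots,x_{\ell+1}$ put
\[
\mu=x_{\ell+1},\qquad Z=x_1\cdots x_\ell,\qquad Y=Z\mu,\qquad b=Z^2Y^2,\qquad a=b\mu^{-1}=Z^3\mu Z.
\]
In the Artin action, $\delta=\sigma_1\cdots\sigma_\ell$ fixes $Y$ and sends $x_j$ to $x_{j+1}$ for $j\le\ell$.
The full twist $\delta^{\ell+1}$ is conjugation by $Y$.
The full twist on the first $\ell$ strands conjugates $x_1,\dots,x_\ell$ by $Z$ and fixes $\mu$.
Our braid is the product of the squares of these two full twists and $\delta^{-1}$.
So it acts by
\[
x_1\mapsto Y^{-1}\mu Y,\qquad x_{j+1}\mapsto b^{-1}x_jb\quad(1\le j\le\ell).
\]
The group $G(K_\ell)$ is obtained by equating each generator with its image, and the relation for $x_1$ is redundant.
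Eliminating $x_1,\dots,x_\ell$ turns $Z=x_1\cdots x_\ell$ into $Z=b^\ell(\mu b^{-1})^\ell$.
Thus
\begin{equation}\label{presentation}
G(K_\ell)=\langle\mu,Z\mid Za^\ell=b^\ell\rangle .
\end{equation}
The product $Yb^\ell$ of the conjugating elements along the knot is a longitude times a power of $\mu$.
Its homology class is $(\ell+1)+\ell(4\ell+2)=s$.
After taking the mirror image if necessary, it is therefore a slope element of slope $s$.

In $\pi=\pi_1(K_\ell(s))$, the element $Y=b^{-\ell}$ commutes with $b$, and hence with $h=Z^2$.
Since $Y$ and $Z$ generate $\pi$, the element $h$ is central.
From $a=hYZ$ and $YZa^\ell=Yb^\ell=1$ we get $(YZ)^{\ell+1}=h^{-\ell}$.
The dual knot is $\mu=h^{-1}ZY$, which is conjugate to $h^{-1}YZ$.
So $\mu^{\ell+1}$ is central.
Finally,
\[
\pi/\langle h\rangle=\langle Y,Z\mid Z^2,\ Y^{2\ell+1},\ (YZ)^{\ell+1}\rangle
\]
is a hyperbolic triangle group.
It has trivial center, and $\mu$ has order $\ell+1$ in it.
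\end{proof}

By the proof of Proposition~\ref{two}, no element of $G(K_\ell)$ realizes $\{0,\,s+\ell+1\}$.
Theorem~\ref{nofinite} therefore follows from the next proposition.
Its proof uses Reidemeister torsion to obstruct surgeries, in the spirit of \cite{Kadokami}.

\begin{proposition}
For all sufficiently large $\ell$, the knots $K_\ell$ are pairwise distinct and have no finite surgery.
\end{proposition}

\begin{proof}
Put $u=t^\ell$, $A=u^4t$, $B=u^4t^2$, and
\[
D=1+u+u^2+u^3t,\qquad D^*=1+ut+u^2t+u^3t.
\]
The Fox derivative of \eqref{presentation} with respect to $Z$ gives the Alexander polynomial
\[
\Delta_\ell(t)\doteq 1+uD\,\frac{A^\ell-1}{A-1}-D\,\frac{B^\ell-1}{B-1}.
\]
We have $uA^\ell=B^\ell=t^s/(ut)$ and
$(A-1)(B-1)-uD(B-1)+D(A-1)=(1-t)u^3D^*$. Hence
\begin{equation}\label{alexander}
(u^4t-1)(u^4t^2-1)\,\Delta_\ell(t)\doteq(t-1)(t^sD-D^*).
\end{equation}
In particular $\Delta_\ell$ has degree $4\ell^2-2\ell$, so the knots are pairwise distinct.

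Suppose that $K_\ell$ has a finite surgery slope $f=f_\ell$ for infinitely many $\ell$.
A finite surgery slope of a hyperbolic knot is integral or half-integral \cite{BZ}.
Only finitely many Alexander polynomials occur for hyperbolic knots with a half-integral finite surgery \cite{LN}, or with an integral surgery of tetrahedral, octahedral or icosahedral type \cite{Gu}.
So for large $\ell$ the slope $f$ is an integer, and $K_\ell(f)$ is a lens space or a prism manifold.
Two non-hyperbolic slopes of a hyperbolic knot have distance at most $8$ \cite{LM}.
Passing to a subsequence, we may assume that $f=s+i$ with $i$ independent of $\ell$.

\begin{claim}\label{lower}
If $k$ is odd and $\zeta=e^{2\pi\sqrt{-1}\,k/f}\ne1$, then $|\Delta_\ell(\zeta)|\ge|\zeta-1|^2/4$.
\end{claim}

\begin{proof}
Let $\chi$ be the character of $H_1(K_\ell(f))$ with $\chi(\mu)=\zeta$, and let $\tau$ be the absolute value of the associated Reidemeister torsion.
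We use its multiplicativity under gluing along tori; see \cite{Turaev}.
The surgery description gives $\tau=|\Delta_\ell(\zeta)|/|\zeta-1|^2$.
For a lens space, $\tau=|\zeta_1-1|^{-1}|\zeta_2-1|^{-1}$ for two roots of unity $\zeta_1,\zeta_2\neq1$, so $\tau\ge1/4$.

A prism manifold is a filling of the twisted $I$--bundle over the Klein bottle, with group $\langle x,y\mid xyx^{-1}y\rangle$, along a curve $x^{2m}y^n$ with $m\ne0$.
Its first homology has order $4|m|$, and has order $2|m|$ modulo $y$.
So $y$ is the element of order $2$ in $\Z_f$, and $\chi(y)=-1$ because $k$ is odd.
The $I$--bundle contributes the factor $|1-\chi(y)|/|\chi(y)-1|=1$ to $\tau$.
The solid torus contributes $|\zeta_1-1|^{-1}$, where $\zeta_1$ is the value of $\chi$ on its core.
Here $\zeta_1\ne1$, because $y$ lies on the boundary torus.
So $\tau\ge1/2$.
\end{proof}

Now regard $t$ and $u$ as independent variables, and put $F(t,u)=D-t^iD^*$.

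\begin{claim}\label{zero}
There are $t_0,u_0$ on the unit circle with $F(t_0,u_0)=0$ such that none of $t_0$, $u_0^4t_0$, $u_0^4t_0^2$ equals $1$.
\end{claim}

\begin{proof}
Take $t_0$ transcendental on the unit circle, and choose $\omega$ with $\omega^2=t_0^{i+1}$.
For $t=t_0$ and $u=e^{\sqrt{-1}\,\theta}$ we have $D^*=u^3t_0\overline D$.
So $\omega^{-1}e^{-3\sqrt{-1}\,\theta/2}F$ is purely imaginary.
It changes sign when $\theta$ increases by $2\pi$, so it vanishes at some $u=u_0$.

For $\epsilon=\pm1$ one computes
\begin{align*}
F(u^{-4},u)&=(u^{-1}+1+u+u^2)(1-u^{-4i-2}),\\
F(\epsilon u^{-2},u)&=(1+u+\epsilon u+u^2)(1-\epsilon^{i+1}u^{-2i-1}).
\end{align*}
These are non-zero integral Laurent polynomials.
If $u_0^4t_0=1$ or $u_0^4t_0^2=1$, then $u_0$ would be a root of one of them, and $t_0$ would be algebraic.
\end{proof}

For each $\ell$ choose $t$ on the unit circle with $t^\ell=u_0$ and $|t-t_0|=O(1/\ell)$.
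Since $f\sim4\ell^2$, there is $\zeta$ as in Claim~\ref{lower} with $|\zeta-t|=O(1/\ell^2)$.
Then $(\zeta,\zeta^\ell)\to(t_0,u_0)$ as $\ell\to\infty$.
As $\zeta^s=\zeta^{-i}$, equation \eqref{alexander} and Claim~\ref{zero} give $|\Delta_\ell(\zeta)|\to0$.
This contradicts Claim~\ref{lower}, because $t_0\ne1$.
\end{proof}

\section{Three slopes which force a fourth}\label{sec:triple}

\begin{proof}[Proof of Theorem~\ref{triple}]
Let $K=T(3,2;5,4)$, which is hyperbolic by \cite{Lee}, and let $s=6+4\cdot5^2=106$.

We first check that $s$ is octahedral with $d(s)=4$.
The exterior of the twisting circle in $T_{3,2}(6)$ is Seifert fibered over $D^2(2,3)$, and the meridian of that circle is a regular fiber \cite{MM,DMM}.
Its base orbifold group is therefore $\pi_1(T_{3,2}(6))=\langle x,y\mid x^2,y^3\rangle$.
Both the boundary loop and the meridian of the trefoil are products of generators of the two factors in a free product decomposition of this group.
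Such decompositions are unique up to conjugacy, and $xy^{-1}$ is conjugate to $(xy)^{-1}$.
So both elements are conjugate to $(xy)^{\pm1}$.
After four twists, the base orbifold group of $K(s)$ is $\langle x,y\mid x^2,y^3,(xy)^4\rangle\cong\mathfrak S_4$, and the dual knot $\mu$ has order $4$ in it.

Write $P(K)$ additively, with basis $\mu$ and $\sigma=s\mu+\lambda$.
For a large odd integer $m$, let $r_0,r_1,r_2$ be the slopes of the primitive elements
\[
\gamma_j=2\mu+(m+2m^2j)\sigma\qquad(j=0,1,2).
\]
Each $r_j$ has distance $2$ from $s$, so no two of them force $s$, by Theorem~\ref{separation}(2).

The $\gamma_j$ lie in the subgroup $\Lambda$ generated by $\gamma_0$ and $2m^2\sigma$.
Every non-zero element of $\Lambda$ has a coordinate of absolute value at least $m$.
So for large $m$ the subgroup $\Lambda$ misses any given finite subset of $P(K)-\{0\}$.
The Cohen--Lyndon theorem of \cite[Theorem~2.5]{Sun} then says that $M=\nc{\Lambda}$ is the free product of the groups $t\Lambda t^{-1}$, where $t$ runs over a left transversal $T$ of $P(K)M$ in $G$.

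Let $\mathbb F$ be the free group on symbols $\xi_t$, $t\in T$.
For $\theta\in\operatorname{Hom}(\Lambda,\Z)\cong\Z^2$ define
\[
\Phi_\theta\colon M\to\mathbb F,\qquad t\alpha t^{-1}\mapsto\xi_t^{\theta(\alpha)}\quad(\alpha\in\Lambda).
\]
Choose $\theta_j\ne0$ with $\theta_j(\gamma_j)=0$.
Every conjugate of $\gamma_j$ in $G$ is conjugate in $M$ to some $t\gamma_jt^{-1}$.
Hence $\Phi_{\theta_j}$ kills $\nc{r_j}$.

Let $g\in\nc{r_0}\cap\nc{r_1}\cap\nc{r_2}$, and apply the Magnus expansion $\xi_t\mapsto\exp X_t$ to $\Phi_\theta(g)$.
The coefficient of each monomial of degree $k$ is a homogeneous polynomial of degree $k$ in $\theta$.
For $k=1,2$ it vanishes at the three pairwise non-proportional points $\theta_j$, so it vanishes identically.
By Magnus' theorem \cite[Chapter~5]{MKS}, $\Phi_\theta(g)\in[[\mathbb F,\mathbb F],\mathbb F]$ for every $\theta$.

Finally let $\theta(\alpha)$ be half the $\mu$--coordinate of $\alpha$.
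Then $p_s|_M$ is $\Phi_\theta$ followed by the homomorphism $\xi_t\mapsto p_s(t\mu^2t^{-1})$.
The image of this homomorphism lies in the preimage of the Klein four-group $V\subset\mathfrak S_4$.
That preimage is a central extension of $V$, so it is nilpotent of class at most $2$.
Therefore $p_s(g)=1$, and $\{r_0,r_1,r_2\}$ forces $s$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, 2015.

\bibitem{BH} S. Bleiler and C. Hodgson, \emph{Spherical space forms and Dehn filling}, Topology 35 (1996), 809--833.

\bibitem{BZ} S. Boyer and X. Zhang, \emph{Finite Dehn surgery on knots}, J. Amer. Math. Soc. 9 (1996), 1005--1050.

\bibitem{Dahmani} F. Dahmani, \emph{Combination of convergence groups}, Geom. Topol. 7 (2003), 933--963.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

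\bibitem{Dean} J. Dean, \emph{Small Seifert-fibered Dehn surgery on hyperbolic knots}, Algebr. Geom. Topol. 3 (2003), 435--472.

\bibitem{Dehn} M. Dehn, \emph{\"Uber die Topologie des dreidimensionalen Raumes}, Math. Ann. 69 (1910), 137--168.

\bibitem{DMM} A. Deruelle, K. Miyazaki and K. Motegi, \emph{Networking Seifert surgeries on knots}, Mem. Amer. Math. Soc. 217 (2012).

\bibitem{Gabai} D. Gabai, \emph{Foliations and the topology of 3-manifolds. III}, J. Differential Geom. 26 (1987), 479--536.

\bibitem{Gordon} C. McA. Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983), 687--708.

\bibitem{GL} C. McA. Gordon and J. Luecke, \emph{Reducible manifolds and Dehn surgery}, Topology 35 (1996), 385--409.

\bibitem{GM} D. Groves and J. F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008), 317--429.

\bibitem{Gu} L. Gu, \emph{Integral finite surgeries on knots in $S^3$}, arXiv:1401.6708.

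\bibitem{HR} S. Haber and A. Rosenfeld, \emph{Groups as unions of proper subgroups}, Amer. Math. Monthly 66 (1959), 491--494.

\bibitem{IMTMagnus} T. Ito, K. Motegi and M. Teragaito, \emph{Nontrivial elements in a knot group which are trivialized by Dehn fillings}, arXiv:1705.04470.

\bibitem{IMT} T. Ito, K. Motegi and M. Teragaito, \emph{Dehn filling and the knot group I: Realization Property}, arXiv:2303.15738.

\bibitem{IMTperfect} T. Ito, K. Motegi and M. Teragaito, \emph{Every non-trivial knot group is fully residually perfect}, arXiv:2504.16345.

\bibitem{IMTsurvey} T. Ito, K. Motegi and M. Teragaito, \emph{Group theoretic perspective on Dehn fillings: Property P conjecture and beyond}, arXiv:2601.03756.

\bibitem{IMTII} T. Ito, K. Motegi and M. Teragaito, \emph{Dehn filling and the knot group II: Ubiquity of persistent elements}, arXiv:2604.01697.

\bibitem{Kadokami} T. Kadokami, \emph{Reidemeister torsion and lens surgeries on knots in homology 3-spheres I}, Osaka J. Math. 43 (2006), 823--837.

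\bibitem{LM} M. Lackenby and R. Meyerhoff, \emph{The maximal number of exceptional Dehn surgeries}, Invent. Math. 191 (2013), 341--382.

\bibitem{Lee} S. Lee, \emph{Satellite knots obtained by twisting torus knots: hyperbolicity of twisted torus knots}, Int. Math. Res. Not. IMRN 2018, 785--815.

\bibitem{LN} E. Li and Y. Ni, \emph{Half-integral finite surgeries on knots in $S^3$}, arXiv:1310.1346.

\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory}, Dover, 1976.

\bibitem{MO} A. Minasyan and D. Osin, \emph{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015), 1055--1105.

\bibitem{MM} K. Miyazaki and K. Motegi, \emph{Seifert fibered manifolds and Dehn surgery III}, Comm. Anal. Geom. 7 (1999), 551--582.

\bibitem{Neumann} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{NZ} Y. Ni and X. Zhang, \emph{Finite Dehn surgeries on knots in $S^3$}, Algebr. Geom. Topol. 18 (2018), 441--492.

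\bibitem{OsinFill} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007), 295--326.

\bibitem{OsinAH} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. 368 (2016), 851--888.

\bibitem{Riley} R. Riley, \emph{Nonabelian representations of 2-bridge knot groups}, Quart. J. Math. Oxford 35 (1984), 191--208.

\bibitem{Sun} B. Sun, \emph{Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems}, J. Algebra 542 (2020), 277--307.

\bibitem{Turaev} V. Turaev, \emph{Torsions of 3-dimensional manifolds}, Progress in Mathematics 208, Birkh\"auser, 2002.

\bibitem{WZ} H. Wilton and P. Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata 147 (2010), 29--45.

\end{thebibliography}

\end{document}
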